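# A short proof, and a necessary correction, of the oracle inequality for sparse deep variational inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Chérief-Abdellatif [1] is an oracle inequality for tempered variational inference with sparse neural networks. Its proof bounds a Rényi divergence and then identifies it with the squared $L^2$ distance. That identification fails under random design, and we show that the inequality as printed is false.

We give a one-page, self-contained proof of the Rényi inequality, with the original hypotheses and constants. The same argument gives the $L^2$ inequality, under the original hypotheses, once the factor $1+\sigma^2/\alpha$ is replaced by $M^2+\sigma^2/\alpha$ for an explicit scale $M$. Such a scale is necessary. The proof uses one partition of the parameter space and Jensen's inequality.

## 1. Setting and results

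### Setting

Let $\mu$ be the uniform probability measure on $[-1,1]^d$. We observe
$$Y_i=f_0(X_i)+\zeta_i,\qquad i=1,\dots,n,$$
where the $X_i\sim\mu$ and $\zeta_i\sim\mathcal N(0,\sigma^2)$ are all independent. Write $\mu(h)=\int h\,d\mu$, $\mu_n(h)=\frac1n\sum_i h(X_i)$ and $\|h\|^2=\mu(h^2)$.

A network of depth $L\ge3$ and hidden width $D\ge d$ is defined by
$$z_0=x,\qquad z_k=\rho(A_kz_{k-1}+b_k)\quad(1\le k<L),\qquad f_\theta(x)=z_L=A_Lz_{L-1}+b_L\in\mathbb R .$$
The activation $\rho$ is 1-Lipschitz and satisfies $|\rho(u)|\le|u|$. The vector $\theta$ lists all $T\le LD(D+1)\le 2LD^2$ coefficients. Fix $B\ge2$ and $1\le S\le T$. Let $\Theta$ be the set of $\theta\in[-B,B]^T$ with at most $S$ nonzero coordinates.

The prior $\pi$ picks a support of size $S$ uniformly, then draws the active coordinates independently and uniformly from $[-B,B]$. The variational family $\mathcal Q$ has the same form, but allows any law for the support and any subinterval of $[-B,B]$ for each coordinate.

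Fix $\alpha\in(0,1)$ and put
$$\lambda=\frac{\alpha}{2\sigma^2},\qquad \kappa=(1-\alpha)\lambda .$$
The variational posterior $\tilde\pi$ is a measurable minimiser over $q\in\mathcal Q$ of
$$\lambda\int\sum_{i=1}^n(Y_i-f_\theta(X_i))^2\,q(d\theta)+\mathrm{KL}(q\|\pi).$$
Let $\hat\theta$ be a draw from $\tilde\pi$. Expectations are over the data and this draw.

Finally, put $g_\theta=f_\theta-f_0$, $\nu=\max(n/S,1)$, and
$$a=\inf_{\theta\in\Theta}\|g_\theta\|,\qquad r=\frac Sn\log\!\big(7dL\,(BLD)^2(BD)^L\,\nu\big).$$
This $r$ is exactly the rate $r_n^{S,L,D}$ of [1]. Define
$$\Gamma(M)=\frac{2}{1-\alpha}\,a^2+\frac2{1-\alpha}\Big(M^2+\frac{\sigma^2}{\alpha}\Big)r=\frac{2a^2+2M^2r}{1-\alpha}+\frac r\kappa .$$

Two conventions follow the proof in [1] rather than its text. The $L^2$ norm uses the probability measure $\mu$, and the variational intervals range over $[-B,B]$, where the text prints $[-1,1]$. Our counterexample does not depend on either convention.

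### The printed theorem and its correct form

Theorem 2 of [1] asserts that
$$\mathbb E\|g_{\hat\theta}\|^2\le\Gamma(1).\tag{1}$$
Let $P_\theta$ and $P^0$ be the laws of one observation under $f_\theta$ and $f_0$. The proof in [1] bounds the rescaled Rényi divergence, which by a Gaussian integral equals
$$R(\theta):=\frac{2\sigma^2}{\alpha}D_\alpha(P_\theta,P^0)=-\frac1\kappa\log\mu\big(e^{-\kappa g_\theta^2}\big).$$
It then uses the identity $R(\theta)=\|g_\theta\|^2$. In fact $R(\theta)<\|g_\theta\|^2$ unless $|g_\theta|$ is almost everywhere constant.

**Inequality (1) is false as printed.** Section 4 shows that no estimator satisfies it for all $f_0$. The following holds instead, with no added hypothesis and no change to the estimator.

**Theorem.** *Let $F=\sup_{\theta\in\Theta}\|f_\theta\|_\infty$. For every measurable $f_0$, every $n\ge1$, $\sigma>0$ and $\alpha\in(0,1)$:*

**(a)** *The original bound holds for the Rényi loss and for the empirical loss:*
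$$\mathbb E\,R(\hat\theta)\le\Gamma(1),\qquad \mathbb E\,\mu_n(g_{\hat\theta}^2)\le\Gamma(1).$$

**(b)** *For every $M\ge1$, the truncated $L^2$ loss satisfies*
$$\mathbb E\,\mu\big(\min(g_{\hat\theta}^2,M^2)\big)\le\Gamma(M).$$

**(c)** *The full $L^2$ loss satisfies*
$$\mathbb E\|g_{\hat\theta}\|^2\le\Gamma(10F).$$

Part (a) is the theorem of [1] for the loss that its proof controls. Part (b) with $M=1$ has exactly the printed right-hand side, and part (c) has exactly the printed left-hand side.

### Previous work

The proof in [1, Appendix B] imports the Rényi bound of Alquier and Ridgway [2, Theorem 2.6], which builds on [3]. It then constructs a distribution centred at the best network. It solves two layer recursions, integrates the squares and cross terms of the resulting sums, and bounds a divergence between mixtures using a further imported lemma.

Later papers treat related estimators.

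- Bai, Song and Cheng [7] obtain Hellinger bounds using tests, and $L^2$ bounds after truncation.
- Steffen and Trabs [8] prove an $L^2$ oracle inequality, adaptive to sparsity, for an exact Gibbs posterior. They use Bernstein's inequality, and require clipped networks, bounded $f_0$ and a temperature tuned to these bounds.
- Castillo and Egels [9] and Nguyen, Westerhout and Arbel [10] pass from Rényi to $L^2$ contraction by clipping.

Thus the difference between the two losses is known, and [10] discusses it explicitly. I know of no earlier counterexample to (1).

### What is new

The simplification is to cut $\Theta$ once into $N$ boxes of equal prior mass, independently of $f_0$. The prior conditioned on any box already lies in $\mathcal Q$, and its divergence from the prior is exactly $\log N$. This removes the centred distribution, the moment calculation and the mixture lemma. It also avoids a boundary problem in [1], where the centred box can leave $[-B,B]^T$ and have infinite divergence.

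All the losses in the theorem then follow from one inequality, Lemma 2. No tests, Bernstein inequality or imported risk bound are needed. Section 2 replaces the whole proof in [1], including the results it cites.

Parts (b) and (c) appear to be new. The usual conversion from Rényi to $L^2$ loss multiplies the whole bound by $\kappa M^2/(1-e^{-\kappa M^2})$, which diverges as $\sigma\to0$. Reusing the boxes keeps the coefficient of $a^2$ at $2/(1-\alpha)$ for every noise level.

The ingredients are classical. Gridding the weights is the standard way to cover a network class [6]. The change of measure in Lemma 2 is the standard PAC-Bayes step [2, 4, 5]. Sums of powers over the cells of a partition are used in a related way by Zhang [5].

## 2. Proof of (a)

We may assume $a<\infty$, that is, $f_0\in L^2(\mu)$. Put $\varepsilon=1/(4\nu)$. Since $7dL\ge21>e^3$, we have $r\ge3S/n\ge3/\nu$, so
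$$\varepsilon\le\min(1/4,\ r/12).\tag{2}$$

**Lemma 1.** *The set $\Theta$ is a union of $N\le e^{nr}$ closed boxes that overlap only in $\pi$-null sets. Each box $C$ satisfies*
$$\pi(C)=1/N,\qquad \pi(\cdot\mid C)\in\mathcal Q,\qquad \|f_\theta-f_{\theta'}\|_\infty\le\varepsilon\quad\text{for }\theta,\theta'\in C .$$

*Proof.* Let $K=BD\ge2$. Cut $[-B,B]$ into $m=\lceil24LK^L\nu\rceil$ intervals of length $h=2B/m$. A box is specified by a support of size $S$ and one interval for each active coordinate. There are $N=\binom TSm^S\le(Tm)^S$ boxes, and the claims involving $\pi$ are immediate. Since $7dLB^2\ge84$,
$$Tm\le 2LD^2\cdot25LK^L\nu\le7dL(BLD)^2K^L\nu=e^{nr/S}.$$

Now fix an input $x$ and parameters $\theta,\theta'$ in one box, with layers $z_k,z_k'$. Put $s_k=\|z_k\|_1$ and $\delta_k=\|z_k-z_k'\|_\infty$. Each of the at most $D$ entries of $z_k$ has absolute value at most $B(s_{k-1}+1)$. Hence $s_k+2\le K(s_{k-1}+2)$. As $s_0+2\le d+2\le3D$, we get $s_k+2\le3DK^k$.

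The identity $(Az+b)-(A'z'+b')=A'(z-z')+(A-A')z+(b-b')$ gives
$$\delta_k\le K\delta_{k-1}+h(s_{k-1}+1)\le K\delta_{k-1}+6K^k/m .$$
So $\delta_k/K^k$ starts at $0$ and grows by at most $6/m$ per layer. Therefore $\delta_L\le6LK^L/m\le\varepsilon$. ∎

**Lemma 2.** *Let $\ell(\theta)$ be a measurable loss with $\sup_\theta|\ell(\theta)|$ integrable. It may depend on $X=(X_1,\dots,X_n)$ but not on the noise. Then*
$$\mathbb E\,\ell(\hat\theta)\le\frac{(a+\varepsilon)^2}{1-\alpha}+\frac1{\kappa n}\,\mathbb E\log\Big(N\int e^{\kappa n[\ell(\theta)-\mu_n(g_\theta^2)]}\,\pi(d\theta)\Big).\tag{3}$$

*Proof.* Let $W(\theta)=\lambda\sum_i\big(g_\theta(X_i)^2-2\zeta_ig_\theta(X_i)\big)$. The noise is centred Gaussian, so
$$\mathbb E\,W(\theta)=\lambda n\|g_\theta\|^2,\qquad \mathbb E\big[e^{-W(\theta)}\mid X\big]=e^{-\kappa n\mu_n(g_\theta^2)}.$$

Up to a term not involving $q$, the variational objective is $J(q)=\int W\,dq+\mathrm{KL}(q\|\pi)$. By compactness, some box $C$ contains a minimiser of $\|g_\theta\|$. Comparing $\tilde\pi$ with $\pi(\cdot\mid C)$ gives
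$$\mathbb E\,J(\tilde\pi)\le\lambda n(a+\varepsilon)^2+\log N.\tag{4}$$

With $p=d\tilde\pi/d\pi$, Jensen's inequality gives
$$\kappa n\int\ell\,d\tilde\pi-J(\tilde\pi)=\int\log\frac{e^{\kappa n\ell-W}}{p}\,d\tilde\pi\le\log\int e^{\kappa n\ell-W}d\pi .$$
By Jensen's inequality again, the conditional mean of the right-hand side given $X$ is at most $\log\int e^{\kappa n[\ell(\theta)-\mu_n(g_\theta^2)]}\pi(d\theta)$. Take expectations, add (4) and divide by $\kappa n$.

All these expectations are finite. The networks are uniformly bounded, so $\sup_\theta|W|$ is integrable, and $|J(\tilde\pi)|\le\sup_\theta|W|+\log N$. ∎

**Proof of (a).** Take $\ell(\theta)=\mu_n(g_\theta^2)$ or $\ell(\theta)=R(\theta)$. In the first case the integrand in (3) equals $1$. In the second it has mean $1$, because the $X_i$ are independent. By Jensen's inequality and (2), in both cases
$$\mathbb E\,\ell(\hat\theta)\le\frac{(a+\varepsilon)^2}{1-\alpha}+\frac{\log N}{\kappa n}\le\frac{2a^2+2r}{1-\alpha}+\frac r\kappa=\Gamma(1).\qquad∎$$

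## 3. Proof of (b) and (c)

This section supplies the passage to $L^2$ that is missing from [1]. We apply Lemma 2 to a loss that is constant on each box.

**Reduction to bounded functions.** Define functions $v_\theta$ and $w$ on $[-1,1]^d$ as follows.

- For (b), let $v_\theta=\min(g_\theta^2,M^2)$ and $w=0$.
- For (c), let $M=10F$, $v_\theta=g_\theta^2\,\mathbf 1\{|f_0|\le9F\}$ and $w=(|f_0|-F)^2\,\mathbf 1\{|f_0|>9F\}$. Here $M\ge1$, because the constant function $B$ is a network.

In both cases
$$0\le v_\theta\le M^2,\qquad v_\theta+w\le g_\theta^2,\qquad |v_\theta-v_{\theta'}|\le2M|f_\theta-f_{\theta'}|,$$
and the loss to be bounded is at most $\mu(v_\theta)+\frac85\mu(w)$. For (c), the last claim holds because $|g_\theta|\le|f_0|+F\le\frac54(|f_0|-F)$ wherever $|f_0|>9F$, and $(5/4)^2<8/5$.

Let $u_C=\inf_{\theta\in C}v_\theta$, taken pointwise. It is measurable by continuity in $\theta$. By Lemma 1,
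$$u_C\le v_\theta\le u_C+2M\varepsilon\qquad(\theta\in C).\tag{5}$$

**One exponential moment per box.** Set
$$t=\min(\kappa,M^{-2}),\qquad c=\frac{tM^2}{1-e^{-tM^2}} .$$
The function $y/(1-e^{-y})$ is increasing, is at most $1+y$, and is less than $8/5$ at $y=1$. Checking the two possible values of $t$ gives
$$c\le\frac85,\qquad \frac ct\le\frac1\kappa+\frac85M^2.\tag{6}$$
By convexity, $e^{-tu}\le1-tu/c$ for $0\le u\le M^2$. Hence $V_C=n\big[\mu(u_C)/c-\mu_n(u_C)\big]$ satisfies
$$\mathbb E\,e^{tV_C}\le e^{tn\mu(u_C)/c}\big(1-t\mu(u_C)/c\big)^n\le1 .$$

**Applying Lemma 2.** Let $C(\theta)$ be the box containing $\theta$, with ties broken in a fixed order. Take
$$\ell(\theta)=\mu(u_{C(\theta)})/c+\mu_n(w).$$
Then $n[\ell(\theta)-\mu_n(g_\theta^2)]\le V_{C(\theta)}$. Each box has mass $1/N$ and $\kappa\ge t$, so the argument of the logarithm in (3) is at most
$$\sum_Ce^{\kappa V_C}\le\Big(\sum_Ce^{tV_C}\Big)^{\kappa/t}.$$
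By Jensen's inequality, the last term of (3) is therefore at most $(\log N)/(tn)\le r/t$. Thus
$$\mathbb E\,\mu(u_{C(\hat\theta)})\le c\left[\frac{(a+\varepsilon)^2}{1-\alpha}-\mu(w)\right]+\frac ct\,r .$$
The bracket is nonnegative, since $\mu(w)\le a^2$. So (5) and (6) give
$$\mathbb E\,\mu(v_{\hat\theta})+\frac85\mu(w)\le\frac85\cdot\frac{(a+\varepsilon)^2}{1-\alpha}+\frac85M^2r+2M\varepsilon+\frac r\kappa .$$

Finally, $\frac85(a+\varepsilon)^2\le2a^2+8\varepsilon^2$, the difference being $\frac25(a-4\varepsilon)^2$. By (2), $8\varepsilon^2+2M\varepsilon\le4M^2\varepsilon\le M^2r/3$. Since $\frac85+\frac13<2$, the right-hand side above is at most $\Gamma(M)$. ∎

## 4. The correction is necessary

A network can have a tall spike that the design is likely to miss. A standard two-point argument turns this into a lower bound.

**Proposition.** *Take the ReLU activation, $d=D=1$, $S=L+1$, $n\ge2$ and $0<M\le B^L/n$. For every estimator $\hat f$, possibly randomised, there is $\theta\in\Theta$ such that, when $f_0=f_\theta$,*
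$$\mathbb E\,\mu\big(\min\{(\hat f-f_0)^2,M^2\}\big)\ge\frac{M^2}{24n}.$$

*Proof.* Let
$$f_\pm(x)=\pm nM\max(x-1+1/n,\,0).$$
These are networks with exactly $L+1$ nonzero coefficients. To see this, put $\beta=(nM)^{1/L}\le B$. Give every layer the weight $\beta$, with the sign placed in the last layer, and give the first layer the bias $-\beta(1-1/n)$. We have $|f_\pm|\le M$ and $\|f_\pm\|^2=M^2/(6n)$.

Run the estimator under $f_+$ and under $f_-$ with the same design, noise and internal randomness. With probability $(1-\frac1{2n})^n\ge\frac12$, no $X_i$ exceeds $1-1/n$. On that event the two data sets coincide, and so do the two outputs.

At each $x$, the common output is at distance at least $|f_+(x)|$ from one of $f_+(x)$ and $f_-(x)$. So on that event the two truncated losses sum to at least $M^2/(6n)$. The two risks then sum to at least $M^2/(12n)$, and one of them is at least $M^2/(24n)$. ∎

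**A counterexample to (1).** Apply the proposition to $\hat f=f_{\hat\theta}$ with
$$B=2,\quad L=20,\quad S=21,\quad n=M=1024,\quad \sigma=1,\quad \alpha=\tfrac12 .$$
Then $a=0$ and $r<0.62$, so (1) claims a risk of at most $12r<8$. The actual risk exceeds $42$ for one of $f_\pm$.

No larger universal constant repairs (1). With $B=2$, $L=2k$ and $n=M=2^k$, the claimed bound is $O((\log n)^2/n)$, while the risk is at least $n/24$.

**Sharpness of (b).** Take $L=3$, $S=4$ and $B=\max\{2,(nM)^{1/3}\}$ in the proposition. For fixed $\alpha$ and $\sigma$, part (b) gives the upper bound $O(M^2\log(nM)/n)$. The factor $M^2$ is therefore optimal up to a logarithm.

## 5. Consequences and scope

**Approximate optimisation.** Optimality of $\tilde\pi$ was used only to compare $J(\tilde\pi)$ with $J(\pi(\cdot\mid C))$. Suppose a data-dependent distribution $q$ on $\Theta$ satisfies $J(q)\le\inf_{\mathcal Q}J+\Delta$, with $\Delta\ge0$ integrable. Then (a) holds for $q$ with the extra term $\mathbb E\Delta/(\kappa n)$, which is the optimisation term in [1, Theorem 4]. Parts (b) and (c) hold with $8/5$ times that term. The exact tempered posterior minimises $J$ over all distributions, so it is covered with $\Delta=0$.

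**Bounded regression functions.** Suppose $\|f_0\|_\infty\le H$, and clip $f_{\hat\theta}$ to $[-H,H]$ after training. The pointwise error is then at most $\min(|g_{\hat\theta}|,2H)$. By (b), the full $L^2$ risk of the clipped network is at most $\Gamma(\max\{2H,1\})$. For fixed $H$, every rate deduced from the right-hand side of (1) therefore holds for the clipped network.

**What is not claimed.** The constant $F$ in (c) can be exponential in the depth. Consequently (c) does not establish the Hölder rate of [1, Corollary 3] for unclipped networks of growing depth. The counterexample does not refute that corollary either.

## References

1. B.-E. Chérief-Abdellatif. *Convergence rates of variational inference in sparse deep learning.* arXiv:1908.04847; ICML 2020, PMLR 119, 1831–1842. Numbering follows the arXiv version.
2. P. Alquier and J. Ridgway. *Concentration of tempered posteriors and of their variational approximations.* Ann. Statist. 48 (2020); arXiv:1706.09293.
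3. A. Bhattacharya, D. Pati and Y. Yang. *Bayesian fractional posteriors.* Ann. Statist. 47 (2019); arXiv:1611.01125.
4. O. Catoni. *PAC-Bayesian Supervised Classification: The Thermodynamics of Statistical Learning.* IMS, 2007; arXiv:0712.0248.
5. T. Zhang. *From ε-entropy to KL-entropy: analysis of minimum information complexity density estimation.* Ann. Statist. 34 (2006).
6. J. Schmidt-Hieber. *Nonparametric regression using deep neural networks with ReLU activation function.* Ann. Statist. 48 (2020).
7. J. Bai, Q. Song and G. Cheng. *Efficient variational inference for sparse deep learning with theoretical guarantee.* NeurIPS 2020; arXiv:2011.07439.
8. M. F. Steffen and M. Trabs. *A PAC-Bayes oracle inequality for sparse neural networks.* arXiv:2204.12392.
9. I. Castillo and P. Egels. *Posterior and variational inference for deep neural networks with heavy-tailed weights.* arXiv:2406.03369.
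10. H. D. Nguyen, J. Westerhout and J. Arbel. *Sieve-free ReLU Bayesian priors with near-minimax posterior contraction.* arXiv:2610.23308.
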